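\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbK{\mathbb{K}}
\def\bbL{\mathbb{L}}
\def\bfM{\boldsymbol{M}}
\def\bfN{\boldsymbol{N}}
\def\bfJ{\boldsymbol{J}}
\def\fA{\mathfrak{A}}
\def\fC{\mathfrak{C}}
\def\fG{\mathfrak{G}}
\def\fQ{\mathfrak{Q}}
\def\fW{\mathfrak{W}}
\def\hW{\widehat{\mathfrak{W}}}
\def\fs{\mathfrak{s}}
\def\fm{\mathfrak{m}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\LocSrc{\mathsf{LocSrc}}
\def\kin{\mathrm{kin}}
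\def\dyn{\mathrm{dyn}}
\def\rce{\mathrm{rce}}
\def\vol{\mathrm{vol}}
\def\supp{\operatorname{supp}}
\def\sk{\vspace{2mm}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{Locally covariant interacting fields with external sources\\
{\Large Dynamical locality, Noether charges and automorphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multiplets of scalar fields in any dimension $n\geq 2$, with arbitrary masses, curvature coupling and polynomial self-interaction, coupled to external sources in any subspace of the field components. We prove that the theory is dynamically local whenever its Lagrangian has no continuous internal symmetry. This holds for the algebra of Wick polynomials of the free field, and to all orders of perturbation theory for the classical and the quantized interacting field. The condition is also necessary for the classical theory and for the Wick polynomials, because a Noether charge is invariant under every relative Cauchy evolution. The same obstruction occurs in the interacting quantum theory if the splitting of the Lagrangian and the renormalization respect the symmetry. Our results extend the dynamical locality theorem of Fewster and Schenkel to interacting fields and settle the case of Wick polynomials with general curvature coupling. We also classify the endomorphisms of the unextended free theories without any continuity assumption.
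\end{abstract}
\paragraph*{Keywords:} locally covariant quantum field theory, dynamical locality, relative Cauchy evolution, perturbative algebraic quantum field theory
\paragraph*{MSC 2020:} 81T20, 81T05, 81T15

\section{Introduction}
A locally covariant theory \cite{BFV} offers two ways of saying which observables belong to a region. Kinematically, they are the observables of the region regarded as a spacetime in its own right. Dynamically, they are the observables that do not react to changes of the background in the causal complement, as measured by the relative Cauchy evolution. Fewster and Verch \cite{FVa} call a theory \emph{dynamically local} if the two descriptions agree, and they relate this property to the requirement that a theory describe the same physics in all spacetimes. It has to be verified model by model. To our knowledge, all Lagrangian models treated so far have linear or affine field equations.
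\sk

For scalar fields the following is known. The algebra generated by a free field is dynamically local unless both the mass and the curvature coupling $\xi$ vanish \cite{FVb,Fer}. Fewster and Schenkel \cite{FS} proved dynamical locality for minimally coupled multiplets of any common mass, provided that every component couples to an external source which may be perturbed along with the metric. They also computed the automorphism group of this theory. For the algebra of Wick polynomials, Ferguson \cite{Fer} proved dynamical locality for one massive field with minimal or conformal coupling, and disproved it in the massless minimally coupled case. The review \cite{FV15} records the expectation that the massive result holds for all $\xi$. See \cite{FL} for the Maxwell field and for a discussion of how couplings restore dynamical locality.
\sk

We consider an $\bbR^p$-valued field with Lagrangian
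\begin{equation}\label{eq:L}
\mathscr{L}=\sqrt{|g|}\Big(\tfrac12\ip{\nabla_a\phi}{\nabla^a\phi}-\tfrac12\xi R\,|\phi|^2-V(\phi)-\ip{\bfJ}{\phi}\Big)~,\qquad V=V_0+\lambda V_I~.
\end{equation}
Here $V_0(z)=\frac12\ip{z}{m^2z}$ for a positive semidefinite matrix $m^2$, $V_I$ is any real polynomial, and $\lambda$ is a formal parameter. The source $\bfJ$ takes values in a fixed subspace $U\subseteq\bbR^p$. Thus $U=\bbR^p$ is the setting of \cite{FS}, while for $U=0$ only the metric can be perturbed, as in \cite{FVa}. Let $\fs$ be the Lie algebra of infinitesimal Euclidean motions of $\bbR^p$ that leave \eqref{eq:L} strictly invariant on all backgrounds.

Our main result is that $\fs=0$ implies dynamical locality for the classical theory, for all of its formal quantizations and, if $V_I=0$, for the algebra of Wick polynomials (Theorem \ref{theo:main}). For the classical theory and the Wick polynomials the condition is also necessary. It is necessary for the interacting quantum theory under the proviso stated in Theorem \ref{theo:converse}. In particular, the model of \cite{FS} remains dynamically local after adding any polynomial interaction, and the expectation of \cite{FV15} is correct. The massless $\phi^4$ theory is dynamically local without sources, although its free limit is not. On the other hand, the Wick polynomials of a massive complex scalar field without sources are not dynamically local.
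\sk

The main step is to show that an observable which Poisson commutes with the stress-energy tensor and the source couplings in an open set also commutes with the field there. We show that the local densities commuting with the observable include the potential and two chiral energy densities of a massless field in two dimensions. The problem then becomes one about formal power series in two variables. The density calculations are of the kind used for Poisson vertex algebras \cite{BDK}. The conclusion is a curved spacetime relative of the results of Carpi and Conti \cite{CC} on the subsystem generated by the stress-energy tensor in Minkowski space, which are proved by different methods.
\sk

The paper is organized as follows. Section \ref{sec:prelim} defines the theories, and Section \ref{sec:loc} collects facts about localization. The fixed points of the relative Cauchy evolution are analyzed in Section \ref{sec:rce}, and the main theorem and its converse are proved in Section \ref{sec:dynloc}. In Section \ref{sec:aut} we extend the automorphism theorem of \cite{FS} to all $m^2$, $\xi$ and $U$, which also removes a side condition from the corresponding theorem in \cite{Few}. Section \ref{sec:concl} lists what remains open. Appendix \ref{app} shows that causal perturbation theory yields a formal quantization in our sense.

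\section{\label{sec:prelim}Preliminaries}
\subsection{Basics and notations}
We fix the dimension $n\geq2$ and the data $p,m^2,\xi,U,V_I$. The signature is $(+,-,\dots,-)$, and a prime denotes the gradient on $\bbR^p$. The field equation is
\begin{equation}\label{eq:eom}
P\phi+\lambda V_I'(\phi)+\bfJ=0~,\qquad P=\square+\xi R+m^2~.
\end{equation}
We write $E^\pm$ for the retarded ($+$) and advanced ($-$) Green's operators of $P$, and $E=E^--E^+$.

The objects $\bfM$ of the category $\LocSrc_U$, called \emph{backgrounds}, are oriented and time-oriented globally hyperbolic $n$-dimensional spacetimes $(M,g)$ with finitely many components, together with a source $\bfJ\in C^\infty(M,U)$. Morphisms are isometric embeddings with causally convex image that preserve the orientations and the source.

A \emph{region} is a nonempty causally convex open set with finitely many components. We write $O'\Subset O$ if $\overline{O'}$ is a compact subset of $O$. For compact $K$ we put $J(K)=J^+(K)\cup J^-(K)$, $K^\perp=M\setminus J(K)$ and $\widehat K=J^+(K)\cap J^-(K)$. If $N_r$ is the open $r$-neighbourhood of $K\neq\emptyset$ in a complete Riemannian metric, then $K_r:=I^+(N_r)\cap I^-(N_r)$ is a region, and $K\subset K_r\Subset K_{r'}$ for $r<r'$. The closures of these regions shrink to $\widehat K$ as $r\to0$. Hence $K_r\Subset O$ for small $r$ whenever $K$ lies in the region $O$.
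\sk

A \emph{theory} is a functor $\fA$ from $\LocSrc_U$ to unital $*$-algebras and injective homomorphisms which obeys the time-slice axiom. That is, Cauchy morphisms (those whose image contains a Cauchy surface) are mapped to isomorphisms. Let $(h,j)$ be a compactly supported perturbation of the metric and the source that yields another background, and let $M^\pm=M\setminus J^\mp(\supp h\cup\supp j)$. The inclusions $\iota^\pm$ of $M^\pm$ in the unperturbed background and $\kappa^\pm$ in the perturbed one are Cauchy morphisms. The \emph{relative Cauchy evolution} is
\[
\rce[h,j]=\fA(\iota^-)\,\fA(\kappa^-)^{-1}\fA(\kappa^+)\,\fA(\iota^+)^{-1}~.
\]
We denote by $\fA^\kin(O)$ the image of $\fA(\bfM|_O)$ in $\fA(\bfM)$, and by $\fA^\bullet(K)$ the algebra of elements fixed by all $\rce[h,j]$ with $(h,j)$ supported in $K^\perp$. A region that is causally disjoint from the perturbation lies in $M^+\cap M^-$. Therefore
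\begin{equation}\label{eq:kinbullet}
\fA^\kin(O)\subseteq\fA^\bullet(K)\qquad\text{if } J(O)\subseteq J(K)~.
\end{equation}
As in \cite[\S7.6]{FS}, $\mathscr K_b(O)$ consists of the finite unions of causally disjoint closed Cauchy balls in $O$ with relatively compact Cauchy developments. A Cauchy ball is a coordinate ball in a Cauchy surface. Let $\fG(O)$ be the algebra generated by the $\fA^\bullet(K)$ with $K\in\mathscr K_b(O)$.

\begin{defi}
For algebras over $\bbC$ we put $\fA^\dyn(O)=\fG(O)$. For algebras over $\bbC[[\lambda,\hbar]]$, generation has to include the summation of formal series. In this case $\fA^\dyn(O)$ is the union, over all regions $O'\Subset O$, of the $\fm$-adic closures of $\fG(O')$, where $\fm=(\lambda,\hbar)$. The theory is \emph{dynamically local} if $\fA^\dyn(O)=\fA^\kin(O)$ for all backgrounds and all regions.
\end{defi}

\begin{defi}
Let $\bbK=\bbR((\lambda))$ and $\cV=\{V,\ \xi|z|^2\}\cup\{\ip{u}{z}:u\in U\}$. The \emph{symmetry algebra} $\fs$ consists of the Killing fields $Y(z)=Az+\mu$ with coefficients in $\bbK$, where $A^T=-A$, such that $\ip{W'(z)}{Y(z)}=0$ for all $W\in\cV$.
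\end{defi}

\subsection{The classical theory}
A \emph{microcausal polynomial} is a finite sum $F(\phi)=\sum_k\ip{t_k}{\phi^{\otimes k}}$. Here $t_k$ is a compactly supported $(\bbC^p)^{\otimes k}$-valued distribution on $M^k$, whose wave front set contains no point at which all $k$ covectors lie in the closed future cone, or all in the closed past cone. We say that $F$ is supported in $K$ if $\supp t_k\subseteq K^k$ for all $k$. The wave front set condition is preserved by the following operations in any one variable: applying a differential operator; applying $E^\pm$ \cite[proof of Proposition 1]{CF}; integrating against a smooth function; and pushing forward along the diagonal $M\to M\times M$. The last holds because the cones are convex and contain no lines.

Equation \eqref{eq:eom} is solved order by order in $C^\infty(M,\bbR^p)[[\lambda]]$. These \emph{formal solutions} correspond bijectively to formal Cauchy data on any smooth spacelike Cauchy surface. Let $\fC(\bfM)$ be the algebra of $\bbC[[\lambda]]$-valued functions on formal solutions that are represented by series $\sum_i\lambda^iF_i$ of microcausal polynomials supported in a common compact set. We let $\hbar$ act as zero on it. Let $\fC_0(\bfM)$ be the algebra of microcausal polynomials restricted to the \emph{free solutions}, i.e.\ those of $P\phi+\bfJ=0$. Morphisms act by pushing forward the kernels.

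Let $E_\phi=E^-_\phi-E^+_\phi$ be defined, as a series in $\lambda$, from the linearized operator $P+\lambda V_I''(\phi)$. The Hamiltonian vector field of $F$ is
\[
X_F(\phi)=E_\phi F^{(1)}(\phi)~,
\]
where $F^{(1)}$ is the functional derivative. On a smooth spacelike Cauchy surface $\Sigma$ we use the data $\varphi=\phi|_\Sigma$ and $\pi=\rho\,\nabla_\nu\phi$, where $\nu$ is the future unit normal and $\rho$ the induced volume density.

\begin{lem}\label{lem:classical}
a) Setting $\lambda=0$ gives a natural surjection $\sigma_0:\fC\to\fC_0$ with kernel $\lambda\fC$. The morphisms of $\fC_0$ and $\fC$ are injective.

b) $X_F(\phi)$ is smooth and independent of the representative of $F$. It vanishes on $K^\perp$ if $F$ is supported in $K$. If $(a,b)$ are its Cauchy data, then, with a fixed sign,
\begin{equation}\label{eq:green}
dF(\delta\varphi,\delta\pi)=\pm\int_\Sigma\big(\ip{b}{\delta\varphi}-\ip{a}{\delta\pi}\big)~.
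\end{equation}
\end{lem}
\begin{proof}
a) Every free solution extends to a formal solution, so $\sigma_0$ is well defined. It is clearly onto. Let $\chi$ vanish to the past of one Cauchy surface and equal $1$ to the future of another, and put $G=E^+\chi+E^-(1-\chi)$. If $\phi$ solves \eqref{eq:eom}, then $\phi+\lambda GV_I'(\phi)$ solves the free equation. So if $F_0$ vanishes on free solutions, then $F_0(\phi)=F_0(\phi)-F_0(\phi+\lambda GV_I'(\phi))$. By the stability properties above, this lies in $\lambda\fC(\bfM)$.

On a given compact set, a homogeneous solution agrees with some $Ef$, $f\in C_0^\infty$. Thus a free solution agrees there with the restriction of a free solution on any larger background, and the morphisms of $\fC_0$ are injective. For $\fC$, divide by the highest possible power of $\lambda$ and apply $\sigma_0$.

b) At each order, the wave front set of $X_F(\phi)$ contains no causal covector. Since $X_F(\phi)$ solves the linearized equation, induction on the order shows that it contains only null covectors. Hence it is empty. Formula \eqref{eq:green} is Green's identity, and it shows that $X_F$ depends only on the values of $F$ on solutions. The support statement is clear.
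\end{proof}

\subsection{Quantization}
We recall the algebra of Wick polynomials of the free field \cite{DF,HW01}. Let $\Pi_i$ be the spectral projections of $m^2$, and let $H=\sum_iH_i\Pi_i$, where $H_i$ is a Hadamard two-point function of the corresponding scalar operator. The product
\[
F\star_HG=\sum_k\frac{\hbar^k}{k!}\ip{F^{(k)}}{H^{\otimes k}G^{(k)}}
\]
is well defined on $\fC_0(\bfM)$ for $\hbar=1$. Different choices of $H$ are identified by the maps $\exp\big(\frac\hbar2\ip{H'-H}{\delta^2/\delta\phi^2}\big)$, which preserve supports and terms of highest degree. The resulting functor is denoted by $\fW$. For interacting fields we only need the following properties.

\begin{defi}\label{def:quant}
A \emph{formal quantization} of $\fC$ is a theory $\fA$ with values in algebras over $\bbC[[\lambda,\hbar]]$, together with a natural surjective homomorphism $\sigma:\fA\to\fC$, such that on every background:
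\begin{itemize}
\item[(Q1)] $\ker\sigma=\hbar\fA(\bfM)$, $\hbar$ is not a zero divisor, and $\bigcap_N\fm^N\fA(\bfM)=0$.
\item[(Q2)] Every element lies in $\fA^\kin(O')$ for some relatively compact region $O'$. If $O'\Subset O$ and $a_i\in\fA^\kin(O')$, then $\sum_i\hbar^ia_i$ converges $\hbar$-adically to an element of $\fA^\kin(O)$.
\end{itemize}
\end{defi}
Theorem \ref{theo:pert} shows that renormalized perturbation theory provides an example, for any renormalization prescription with the standard properties.

\section{\label{sec:loc}Localization of observables}
The following device will be used several times to pass from leading order to all orders.

\begin{lem}\label{lem:approx}
Let $\cM$ be a module over $\bbC[[\varepsilon]]$ with $\bigcap_i\varepsilon^i\cM=0$. Let $\cN(K)$ and $\cL(O)$ be increasing families of submodules, indexed by the compact sets and the regions of a background. Suppose that
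\begin{itemize}
\item[(i)] $\cN(K)\subseteq\cL(O)+\varepsilon\cM$ whenever $K\subset O$;
\item[(ii)] $\cL(O)\subseteq\cN(\overline O)$ for relatively compact $O$, and $\varepsilon a\in\cN(K)$ implies $a\in\cN(K)$;
\item[(iii)] if $O'\Subset O$ and $a_i\in\cL(O')$, then $\sum_i\varepsilon^ia_i$ converges to an element of $\cL(O)$.
\end{itemize}
Then $\cN(K)\subseteq\cL(O)$ whenever $K\subset O$.
\end{lem}
\begin{proof}
We may assume $K\neq\emptyset$. Choose $0<r_0<r_1<\dots<r$ with $K_r\Subset O$, and let $b_0\in\cN(K)$. By (i) and (ii) we can write recursively $b_i=a_i+\varepsilon b_{i+1}$, with $a_i\in\cL(K_{r_i})$ and $b_{i+1}\in\cN(\overline{K_{r_i}})$. Then $b_0=\sum_i\varepsilon^ia_i$, which lies in $\cL(O)$ by (iii).
\end{proof}

The free case of the next statement rests on the cutoff argument of \cite[Lemma 3.1]{FVb}; see also \cite{CF,Fer}.

\begin{propo}\label{propo:loc}
Let $K$ be a compact subset of a region $O$, and let $F$ belong to $\fC_0(\bfM)$ or $\fC(\bfM)$. If $X_F(\phi)$ vanishes on $K^\perp$ for all solutions $\phi$, then $F$ has a representative supported in a compact subset of $O$.
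\end{propo}
\begin{proof}
First let $F\in\fC_0(\bfM)$. Expand $F(\phi)=\sum_k\ip{t_k}{(\phi-\phi_0)^{\otimes k}}$ about a free solution $\phi_0$, with symmetric $t_k$. By polarization and symmetry, $u_k=E^{\otimes k}t_k$ is supported in $J(K)^k$.

Choose a compact $L\subset O$ whose interior contains $\widehat K$. The closed sets $J^\pm(K)\setminus\operatorname{int}L$ are disjoint, so there is a smooth $\chi$ that equals $0$ near the future one and $1$ near the past one. Let $u$ be a homogeneous solution supported in $J(K)$. Then $[P,\chi]u$ is supported in $L$, and its images under $E^-$ and $E^+$ are $\chi u$ and $(\chi-1)u$. Hence $E[P,\chi]u=u$. It follows that $t_k'=[P,\chi]^{\otimes k}u_k$ is supported in $L^k$, obeys the wave front set condition and satisfies $E^{\otimes k}t'_k=E^{\otimes k}t_k$. So we may replace $t_k$ by $t_k'$.

For $\fC$, apply Lemma \ref{lem:approx} with $\varepsilon=\lambda$, $\cL=\fC^\kin$ and $\cN(K)=\{F:X_F|_{K^\perp}=0\}$. Condition (i) follows from the free case and Lemma \ref{lem:classical} a), condition (ii) follows from Lemma \ref{lem:classical} b), and (iii) is immediate.
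\end{proof}

If $L$ is compact and $\Sigma$ is a Cauchy surface, then $K=J(L)\cap\Sigma$ is compact and $J(L)\subseteq J(K)$. Hence Proposition \ref{propo:loc} implies the time-slice axiom for $\fC_0$, $\fC$ and $\fW$. It also gives additivity.

\begin{lem}\label{lem:add}
Every $F\in\fC_0^\kin(O)$ is a finite sum of elements of algebras $\fC_0^\kin(D(B))$, where $B$ is a finite union of open Cauchy balls with $\overline B\in\mathscr K_b(O)$ and with Cauchy development $D(B)\subseteq O$.
\end{lem}
\begin{proof}
Let $F$ have degree $N$ and be supported in the compact set $L\subset O$. Let $\Sigma$ be a smooth spacelike Cauchy surface of $O$, and put $K=J(L)\cap\Sigma$, so that $\widehat K=K$. Small balls in $\Sigma$ are Cauchy balls of $M$, because compact spacelike acausal hypersurfaces with boundary extend to Cauchy surfaces \cite{BS}. Taking small balls around the distinct entries, we see that every point of $K^N$ has a neighbourhood $D(B)^N$ with $B$ as stated. Finitely many of these cover $\overline{K_r}^{\,N}$ for some $r>0$. By Proposition \ref{propo:loc} and its proof, $F$ has a representative of degree at most $N$ supported in $K_r$. Now decompose its kernels by partitions of unity.
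\end{proof}

\section{\label{sec:rce}Relative Cauchy evolution of the functor $\fC$}
Let $F\in\fC(\bfM)$. By the time-slice axiom we may represent $F$ in $M^+$. Then $(\rce[h,j]F)(\phi)$ is the value of $F$ on the perturbed solution that agrees with $\phi$ on $M^-$. For small $s$ the perturbation $(sh,sj)$ is admissible \cite[\S3]{FS}, and at each order in $\lambda$ the perturbed solution depends smoothly on $s$. Its derivative at $s=0$ is $-E^+_\phi$ applied to the $s$-derivative of the left hand side of \eqref{eq:eom}. As in \cite[\S3]{FS}, this gives
\begin{equation}\label{eq:deriv}
\frac{d}{ds}\big(\rce[sh,sj]F\big)(\phi)\Big|_{s=0}=-\int_M\Big(\tfrac12h^{ab}\,\delta T_{ab}+\ip{j}{X_F(\phi)}\Big)\,\vol~.
\end{equation}
Here $\delta$ is the derivative at $\phi$ in the direction $X_F(\phi)$, and the stress-energy tensor is
\begin{align}
T_{ab}&=T^0_{ab}+g_{ab}\ip{\bfJ}{\phi}+\xi\,(g_{ab}\square-\nabla_a\nabla_b-G_{ab})|\phi|^2~,\label{eq:T}\\
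T^0_{ab}&=\ip{\nabla_a\phi}{\nabla_b\phi}-g_{ab}\Big(\tfrac12\ip{\nabla_c\phi}{\nabla^c\phi}-V(\phi)\Big)~,\nonumber
\end{align}
with $G_{ab}$ the Einstein tensor. We shall show that $\fs=0$ forces $X_F$ to vanish on any open set where $\delta T_{ab}=0$ and $X_F\perp U$. The algebraic part of the argument is the following lemma, in which a dot denotes the derivative of a power series in one variable.

\begin{lem}\label{lem:alg}
Suppose that $\fs=0$, and let $\bbL\supseteq\bbK$ be a field. Let $\varphi\in\bbL^p$, $f_+\in u\bbL[[u]]^p$ and $f_-\in v\bbL[[v]]^p$ be such that the components of $\varphi$ and of all coefficients of $f_\pm$ are algebraically independent over $\bbK$. If $c\in\bbL^p$, $a_+\in u\bbL[[u]]^p$ and $a_-\in v\bbL[[v]]^p$ satisfy
\begin{equation}\label{eq:alg}
\ip{W'(\varphi+f_++f_-)}{c+a_++a_-}=0\quad(W\in\cV)~,\qquad\langle\dot f_\pm,\dot a_\pm\rangle=0~,
\end{equation}
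then $c=0$.
\end{lem}
\begin{proof}
The equations are linear in $(c,a_\pm)$, with coefficients in the field generated over $\bbK$ by $\varphi$ and $f_\pm$. Applying linear functionals from $\bbL$ to this subfield, we may assume that it equals $\bbL$. Since $\fs$ is defined by linear equations over $\bbK$, no nonzero Killing field over $\bbL$ annihilates $\cV$.

We first prove the following.
\begin{itemize}
\item[($*$)] A polynomial $Q$ over $\bbL$ with $Q(f_+,\dot f_+,f_-,\dot f_-)=0$ is zero.
\end{itemize}
The coefficients of $Q$ lie in the subfield $\bbL_N$ generated by $\varphi$ and the coefficients of $f_\pm$ of order at most $N$, for some $N$. The remaining coefficients are indeterminates over $\bbL_N$, so we may specialize them. Set those of order greater than $N+2$ to zero and put $u=v=1$. By choosing the coefficients of orders $N+1$ and $N+2$ in $\bbL_N$, we can give $(f_+,\dot f_+,f_-,\dot f_-)$ any value in $\bbL_N^{4p}$. Hence $Q=0$.

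Next consider the vector valued polynomials $w_{W,i}(z)=\partial_u^iW'(\varphi+f_+(u)+z)|_{u=0}$, for $W\in\cV$ and $i\geq0$. The vectors $w_{W,i}(0)$ span $\bbL^p$. Indeed, a vector $\mu$ orthogonal to all of them satisfies $\ip{W'(\varphi+f_+)}{\mu}=0$. By ($*$) it is then a constant Killing field annihilating $\cV$, so $\mu=0$.

Applying $\partial_u^i|_{u=0}$ to the first equation in \eqref{eq:alg} shows that $\ip{w_{W,i}(f_-)}{a_-}$ is a polynomial over $\bbL$ in $f_-$. Choose $p$ pairs $(W,i)$ for which the $w_{W,i}(0)$ form a basis. By Cramer's rule, $a_-=\beta(f_-)$ for a rational map $\beta$ over $\bbL$ that is regular at $0$, with $\beta(0)=0$. The equation $\langle\dot f_-,\dot a_-\rangle=0$ and ($*$) now give $\partial_i\beta_j+\partial_j\beta_i=0$. This is Killing's equation, which implies that all second derivatives of $\beta$ vanish. Thus $a_-=A_-f_-$ with $A_-$ antisymmetric. In the same way, $a_+=A_+f_+$.

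By ($*$) once more, $\ip{W'(\varphi+y+z)}{c+A_+y+A_-z}=0$ as a polynomial in $y$ and $z$. Setting $y=0$, we find that the Killing field $w\mapsto c+A_-(w-\varphi)$ annihilates $\cV$. It must vanish, so $c=0$.
\end{proof}

\begin{propo}\label{propo:rigid}
Suppose that $\fs=0$. If $F\in\fC(\bfM)$ is fixed by all $\rce[h,0]$ and $\rce[0,j]$ with $h$ and $j$ supported in $K^\perp$, then $X_F(\phi)$ vanishes on $K^\perp$ for every formal solution $\phi$.
\end{propo}
\begin{proof}
We may assume that $F$ is real. By \eqref{eq:deriv}, $\delta T_{ab}=0$ and $X_F\perp U$ on $K^\perp$. Fix $x\in K^\perp$, a smooth spacelike Cauchy surface $\Sigma$ through $x$, and a small coordinate neighbourhood $\Omega\subseteq\Sigma\cap K^\perp$ of $x$. Let $\gamma$ be the induced positive definite metric.

At each order in $\lambda$, both $F$ and the data $(a,b)$ of $X_F$ are polynomial functions of the real Cauchy data $(\varphi,\pi)$. An identity between such functions holds for all formal data as soon as it holds for real data. So it suffices to prove $a(x)=0$ for real data.
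\sk

\emph{Step 1: The invariant densities.} Consider the polynomials $r$ in $\varphi$, $\pi$ and their derivatives, with coefficients in $C^\infty(\Omega)[\lambda]$. Let $\delta r$ be the derivative of $r$ in the direction $(a,b)$. Let $\cR$ be the set of those $r$ for which $\delta r=0$ on $\Omega$ for all Cauchy data. It is an algebra containing the coefficient functions.

Let $Z_r$ be the derivation that commutes with the $\partial_i$ and satisfies $Z_r\varphi=\delta(\int r)/\delta\pi$ and $Z_r\pi=-\delta(\int r)/\delta\varphi$. For $f\in C_0^\infty(\Omega)$ we can also regard $Z_{fr}$ as a polynomial vector field on the space of Cauchy data. By \eqref{eq:green},
\[
Z_{fr}F=\pm\int_\Omega f\,\delta r~.
\]
So $r\in\cR$ if and only if $Z_{fr}F=0$ for all $f$. The commutator of two Hamiltonian vector fields is $[Z_{fr},Z_{f's}]=\pm Z_{f'Z_{fr}(s)}$. Since $Z_r(s)$ depends locally on $r$, we conclude that
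\begin{equation}\label{eq:closed}
Z_r(s)\in\cR\qquad\text{for all } r,s\in\cR~.
\end{equation}
The jet of $f$ at a point is arbitrary. Therefore the coefficient of each $\partial^\alpha f$ in $Z_{fr}(s)$ also lies in $\cR$.
\sk

\emph{Step 2: Removing the curvature coupling.} Suppose that $\xi\neq0$. The following components of \eqref{eq:T} involve only Cauchy data, and so belong to $\cR$:
\begin{align*}
T_{\nu1}&=\rho^{-1}\ip{\pi}{\partial_1\varphi}-2\xi\,\partial_1\big(\rho^{-1}\ip{\varphi}{\pi}\big)+\dots~,\\
T_{\nu\nu}&=\tfrac12\rho^{-2}|\pi|^2+\tfrac12\gamma^{ij}\ip{\partial_i\varphi}{\partial_j\varphi}+V(\varphi)+\ip{\bfJ}{\varphi}-\xi\gamma^{ij}\partial_i\partial_j|\varphi|^2+\dots~.
\end{align*}
The omitted terms are smooth multiples of $|\varphi|^2$ and $\partial_j|\varphi|^2$ and, in the second line, of $\ip{\varphi}{\pi}$. We have
\[
Z_{fT_{\nu1}}\varphi=\rho^{-1}\big(f\,\partial_1\varphi+2\xi(\partial_1f)\varphi\big)~,
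\]
while $Z_{fT_{\nu1}}\pi$ contains at most first derivatives of $f$. Hence the coefficient of $\partial_1^3f$ in $Z_{fT_{\nu1}}(T_{\nu\nu})$ is $-4\xi^2\rho^{-1}\gamma^{11}|\varphi|^2$. Thus $|\varphi|^2\in\cR$.

As $x$ was arbitrary, $\xi\,\delta|\phi|^2=0$ on the open set $K^\perp$, for any value of $\xi$. Also $\delta\ip{\bfJ}{\phi}=0$ there. Hence $\delta T^0_{ab}=0$ on $K^\perp$.
\sk

\emph{Step 3: Separating the potential.} From $T^0_{\nu i}$ we get $\ip{\pi}{\partial_i\varphi}\in\cR$. For any unit vector field $e$ tangent to $\Omega$ we have
\[
T^0_{\nu\nu}+T^0_{ee}=\rho^{-2}|\pi|^2+|e\varphi|^2\in\cR~.
\]
If $n=2$, then $e=\pm\rho^{-1}\partial_1$, and so $|\pi|^2+|\partial_1\varphi|^2\in\cR$. It follows from the form of $T^0_{\nu\nu}$ that $V(\varphi)\in\cR$.

If $n\geq3$, let $e,e'$ be orthonormal. Then $T^0_{ee'}=\ip{e\varphi}{e'\varphi}\in\cR$, and
\[
Z_{f\ip{\pi}{e\varphi}}\big(\ip{e\varphi}{e'\varphi}\big)=(ef)\ip{e\varphi}{e'\varphi}+(e'f)\,|e\varphi|^2+f\cdot(\dots)~.
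\]
So $|e\varphi|^2\in\cR$ for every $e$. This gives $|\pi|^2\in\cR$, and then $V(\varphi)\in\cR$.

In every dimension we have now shown that
\begin{equation}\label{eq:gens}
|j_\pm|^2\in\cR~,\qquad W(\varphi)\in\cR\quad(W\in\cV)~,\qquad\text{where } j_\pm:=\tfrac12(\pi\pm\partial_1\varphi)~.
\end{equation}

\emph{Step 4: Chiral translations.} By \eqref{eq:closed}, the derivations $\partial_\pm:=Z_{|j_\pm|^2}$ preserve $\cR$. They act by
\[
\partial_\pm\varphi=j_\pm~,\qquad\partial_\pm j_\pm=\pm\partial_1j_\pm~,\qquad\partial_\pm j_\mp=0~.
\]
Define $f_+(u)=(e^{u\partial_+}-1)\varphi$ and $f_-(v)=(e^{v\partial_-}-1)\varphi$. Then $e^{u\partial_++v\partial_-}\varphi=\varphi+f_++f_-$, $e^{u\partial_+}j_+=\dot f_+$ and $e^{v\partial_-}j_-=\dot f_-$. By \eqref{eq:gens}, all Taylor coefficients of $W(\varphi+f_++f_-)$ and of $|\dot f_\pm|^2$ belong to $\cR$.

Apply $\delta$ and evaluate at $x$. This gives \eqref{eq:alg} with $c=a(x)$ and $a_\pm=\delta f_\pm(x)$. The coefficients lie in the ring of formal series in $\lambda$ over the polynomial functions of the Cauchy data. This ring is an integral domain, and we take $\bbL$ to be its field of fractions. The values at $x$ of $\varphi$ and of the $\partial_1^kj_\pm$, $k\geq0$, are linearly independent linear functions of the data, so they are algebraically independent over $\bbK$. Lemma \ref{lem:alg} now yields $a(x)=0$.
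\end{proof}

\section{\label{sec:dynloc}Dynamical locality}
We can now state and prove the main result.

\begin{theo}\label{theo:main}
Suppose that $\fs=0$. Let $\fA$ be the classical theory $\fC$, or any formal quantization of $\fC$, or, if $V_I=0$, the theory $\fW$ of Wick polynomials. Then $\fA$ is dynamically local. More precisely, for every background and every region $O$,
\[
\fA^\kin(O)=\fA^\dyn(O)=\bigcup_{K\subset O\text{ compact}}\fA^\bullet(K)~.
\]
\end{theo}
\begin{proof}
We first show that $\fA^\bullet(K)\subseteq\fA^\kin(O)$ for every compact $K\subset O$. For $\fC$ this follows from Propositions \ref{propo:rigid} and \ref{propo:loc}.

For a formal quantization, apply Lemma \ref{lem:approx} with $\varepsilon=\hbar$, $\cN=\fA^\bullet$ and $\cL=\fA^\kin$. Being natural, $\sigma$ intertwines the relative Cauchy evolutions. Hence
\[
\sigma(\fA^\bullet(K))\subseteq\fC^\bullet(K)\subseteq\fC^\kin(O)=\sigma(\fA^\kin(O))~,
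\]
which gives (i) by (Q1). Condition (ii) follows from \eqref{eq:kinbullet} and (Q1), and (iii) is part of (Q2).

For $\fW$ we use induction on the degree, as in \cite{Fer}. Let $a\in\fW^\bullet(K)$ have degree $N\geq1$ as a function on free solutions. Its part $a_N$ of highest degree is a microcausal polynomial on the homogeneous solutions. It is independent of $H$ and depends naturally on $a$. So $a_N$ is fixed by the classical evolutions $\rce[h,0]$ of the background with zero source, for $h$ supported in $K^\perp$. The evolution $\rce[0,j]$ translates the argument of $a$ by $Ej$. Thus $a$, and with it $a_N$, is invariant under these translations for $j$ supported in $K^\perp$. By Propositions \ref{propo:rigid} and \ref{propo:loc}, $a_N$ has a homogeneous kernel supported in some $K_r\Subset O$. This kernel defines an element $b\in\fW^\kin(K_r)$. Then $a-b\in\fW^\bullet(\overline{K_r})$ has smaller degree, and the induction hypothesis applies to it.
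\sk

Next, if $O'\Subset O$, then $\fG(O')\subseteq\fA^\bullet(\overline{O'})$. In the formal cases the latter algebra is $\fm$-adically closed, since the relative Cauchy evolutions are continuous and the topology is Hausdorff. Thus $\fA^\dyn(O)\subseteq\bigcup_K\fA^\bullet(K)\subseteq\fA^\kin(O)$.
\sk

It remains to show that $\fA^\kin(O)\subseteq\fA^\dyn(O)$. By \eqref{eq:kinbullet} we have $\fA^\kin(D(B))\subseteq\fA^\bullet(\overline B)$, so for $\fW$ the claim follows from Lemma \ref{lem:add}. In the other cases, an element of $\fA^\kin(O)$ lies in $\fA^\kin(O')$ for some $O'\Subset O$. The natural map $\fA\to\fC_0$ is onto and has kernel $\fm\fA$. Lifting the summands in Lemma \ref{lem:add} gives
\[
\fA^\kin(O')\subseteq\fG(O')+\fm\,\fA^\kin(O')~.
\]
Iterating this inclusion, we see that $\fA^\kin(O')$ lies in the closure of $\fG(O')$.
\end{proof}

The hypothesis cannot be weakened.

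\begin{theo}\label{theo:converse}
Suppose that $\fs\neq0$.
\begin{itemize}
\item[a)] $\fC$ is not dynamically local.
\item[b)] If $V_I=0$, then $\fW$ is not dynamically local.
\item[c)] Suppose that some nonzero $Y\in\fs$ has real coefficients, so that it annihilates $V_0$ and $V_I$ separately. Suppose also that the $S$-matrices $S(\kappa V_I)$, $\kappa\in C_0^\infty(M)$, are invariant under the flow of $Y$. Then the perturbative quantum theory of Theorem \ref{theo:pert} is not dynamically local.
\end{itemize}
\end{theo}
\begin{proof}
a) Take $0\neq Y=Az+\mu\in\fs$ with coefficients in $\bbR[[\lambda]]$. On every background the current $\ip{Y(\phi)}{\nabla_a\phi}$ is conserved, since its divergence is
\[
-\ip{Y(\phi)}{V'(\phi)+\xi R\phi+\bfJ}=0~.
\]
On a background with compact Cauchy surfaces, its flux through a Cauchy surface is
\[
Q=\int_M\ip{Y(\phi)}{\nabla^a\phi}\nabla_a\chi\ \vol~,
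\]
with $\chi$ as in the proof of Lemma \ref{lem:classical}. The wave front set of the quadratic kernel is conormal to the diagonal, so $Q\in\fC(\bfM)$. Cauchy morphisms between such backgrounds map $Q$ to $Q$. Hence $Q$ is fixed by all relative Cauchy evolutions, and it lies in $\fC^\dyn(O)$ for every $O$.

By \eqref{eq:green}, $X_Q(\phi)=\pm Y(\phi)$. Let $O$ be a small diamond in the flat spacetime $\bbR\times\mathbb T^{n-1}$. Then $X_Q$ does not vanish identically on $\overline O^\perp$, so $Q\notin\fC^\kin(O)$.

b) We may take $Y$ to be real. A change of $H$ leaves the functional $Q$ unchanged, because the correction terms are proportional to $\operatorname{tr}(A\Pi_i)=0$. So $Q$ defines an element of $\fW(\bfM)$ that is preserved by Cauchy morphisms, and we conclude as before.

c) This is proved at the end of Appendix \ref{app}.
\end{proof}

\begin{rem}
We list some consequences.
\begin{itemize}
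\item If $U=\bbR^p$, then $\fs=0$ for all $m^2$, $\xi$ and $V_I$.
\item If $p=1$, then $\fs=0$ unless $U=0$, $\xi=0$ and $V$ is constant.
\item For free fields, $\fW$ is dynamically local if and only if every eigenspace of $m^2$ meets $U^\perp$ in dimension at most one and, in case $\xi=0$, $\ker m^2\cap U^\perp=0$.
\item For $V_I=\sum_iz_i^4$ we have $\fs=0$, whatever the symmetry of the free part. For $V_I=|z|^4$ with equal masses, $p\geq2$ and $U=0$, we have $\fs\neq0$.
\end{itemize}
\end{rem}

\begin{rem}\label{rem:split}
Suppose that $V_I$ has no terms of degree less than three. Then the first hypothesis in c) follows from $\fs\neq0$ if $V_I$ has no cubic term, or $\xi\neq0$, or $m^2$ is zero or invertible. Indeed, the terms of degree one and two in $\ip{V'}{Y}=0$ then show that $Y$ annihilates $V_0$. So $Y$ annihilates $V_I$ as well, and we may pass to a Laurent coefficient of $Y$. The second hypothesis says that the renormalization does not break the symmetry.
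\end{rem}

\section{\label{sec:aut}Automorphism group of the free theory}
Let $V_I=0$, and let $\fQ\subseteq\fW$ be the theory generated by the smeared fields $\Phi(f)$. Let $G$ be the group of maps $z\mapsto\Lambda z+\mu$ with
\[
\Lambda\in O(p)~,\qquad[\Lambda,m^2]=0~,\qquad\Lambda|_U=\mathrm{id}~,\qquad m^2\mu=0~,\qquad\xi\mu=0~.
\]
These maps preserve the field equation and the commutator on every background. So $\Phi\mapsto\Lambda\Phi+\mu$ defines a natural automorphism of $\fQ$.

For $U=\bbR^p$, $\xi=0$ and equal masses, the following theorem is contained in \cite[\S7.4]{FS}. For $U=0$ and $\xi=0$ it was proved in \cite{Few} for those endomorphisms which preserve the class of states with distributional $n$-point functions.

\begin{theo}
Every natural endomorphism of $\fQ$ is induced by a unique element of $G$. In particular, it is an automorphism.
\end{theo}
\begin{proof}
An endomorphism $\eta$ is determined by its component on any one background. This is \cite[Theorem 4.5]{FS}, whose proof uses only injectivity, the time-slice axiom, additivity and a convex interpolation of sources, and so applies to $\fQ$. We use Minkowski space with $\bfJ=0$. As a vector space, its algebra is the complexified symmetric algebra over the space $\mathcal S$ of compactly supported Cauchy data at $t=0$.

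For $s\in\mathcal S$, the part of $\eta(s)$ of degree $k$ is a smooth function on $(\bbR^{n-1})^k$. If $s$ is supported in a ball $B$, then naturality for the diamond over $B$ shows that this function is supported in $B^k$. By partitions of unity, it is supported in every neighbourhood of the diagonal, for every $s$. So it vanishes for $k\geq2$. Hence $\eta(s)=Ls+c(s)1$, where $c$ is real linear and $L$ is symplectic and does not increase supports. By naturality, $L$ commutes with translations and $c$ is translation invariant.

By Peetre's theorem \cite{Pee}, $L$ is a differential operator, and its coefficients are constant. It commutes with the generator of time translations. In Fourier space, with $\omega^2=|k|^2+m^2$, this means that
\[
L=\begin{pmatrix}\alpha&\beta\\-\omega^2\beta&\alpha\end{pmatrix}
\]
for polynomial matrices $\alpha(k)$ and $\beta(k)$ commuting with $m^2$. Being symplectic, $L$ also preserves the energy, so $\alpha^*\alpha+\beta^*\omega^2\beta=1$. Therefore $\beta=0$ and $\alpha$ is a constant orthogonal matrix.

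By \cite[Lemma 4.7]{FS}, which is based on \cite{Mei}, a translation invariant linear functional on $\mathcal S$ vanishes on each massive sector and is the symplectic pairing with a constant solution on the massless one. Thus $\eta\Phi=\Lambda\Phi+\mu$ with $\Lambda\in O(p)$, $[\Lambda,m^2]=0$ and $m^2\mu=0$.

Finally, $\eta$ commutes with the relative Cauchy evolution. Source perturbations give $\Lambda Ej=Ej$ for all $U$-valued $j$, so $\Lambda|_U=\mathrm{id}$. Metric perturbations act by linear maps on solutions. These commute with $\Lambda$ and must therefore fix $\mu$. By \eqref{eq:deriv} and \eqref{eq:T}, $\xi\,\partial_a\partial_b\ip{\mu}{Ef}=0$ for all $f$, whence $\xi\mu=0$.
\end{proof}

For free fields, $\fs$ is spanned by the Lie algebra of the subgroup of $G$ defined by $\mu\perp U$. In the absence of sources our results therefore say that \emph{the Wick polynomials are dynamically local if and only if the global gauge group $G$ is finite}. With sources, a shift by $\mu\not\perp U$ may still be an automorphism. It has no conserved charge, however, which explains why the massless model of \cite{FS} is dynamically local despite its continuous gauge group.

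\section{\label{sec:concl}Concluding remarks}
For the Lagrangians \eqref{eq:L}, the only obstruction to dynamical locality is a continuous symmetry with a conserved charge. We close by stating the limits of our results. The interacting theories are treated as formal power series, and we make no claim about convergence. The converse for the interacting quantum theory assumes a symmetry of the free and the interacting part separately, and a renormalization that preserves it. The cases excluded in Remark \ref{rem:split} are not covered in general. Finally, we have classified the endomorphisms only for $\fQ$, and not for $\fW$ or for the interacting theories.

\appendix
\section{\label{app}Perturbative quantization}
We follow the algebraic adiabatic limit of \cite{BF,DF}. The time-slice axiom for interacting fields was proved by Chilian and Fredenhagen \cite{CF}, and we borrow their idea of switching off the interaction locally. We give the details because Definition \ref{def:quant} also requires control of the classical limit.
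\sk

Let $\hW(\bfM)$ be the free algebra with $\hbar$ formal, consisting of the series in $\lambda$ and $\hbar$ whose coefficients have representatives supported in a common compact set. Let $\mathcal D(M)$ be the space of real polynomials $k(x,z)$ in $z$ with coefficients in $C_0^\infty(M)$. The definitions and proofs concerning $\fC$ in Sections \ref{sec:prelim} and \ref{sec:loc} are unchanged if $V_I$ is replaced by $k$. We call the resulting solutions \emph{$k$-solutions}. They have the free asymptotes $\phi_{\rm in/out}=\phi+\lambda E^\pm k'(\phi)$.

Causal perturbation theory provides $S$-matrices $S(k)$ for the interactions $-\lambda\int k(x,\phi)\,\vol$. They are series in $\lambda$ over $\hW(\bfM)[\hbar^{-1}]$ with the following properties, where $\theta_k:=\operatorname{Ad}S(k)$.
\begin{itemize}
\item[(S1)] $S(0)=1$. Each $S(k)$ is unitary, equals $1$ modulo $\lambda$, is supported in $\supp k$, and is natural under morphisms.
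\item[(S2)] $S(k+l+l')=S(k+l)S(k)^{-1}S(k+l')$ if $\supp l\cap J^-(\supp l')=\emptyset$.
\item[(S3)] $\theta_k$ is an automorphism of $\hW(\bfM)$, and $(\theta_ka)(\phi_{\rm out})=a(\phi_{\rm in})$ modulo $\hbar$ for all $k$-solutions $\phi$.
\end{itemize}
For the existence of the underlying time-ordered products see \cite{BF,HW02}, and see \cite{Zah,Fro} for fields with several components. Off shell they do not involve $\bfJ$. Property (S3) expresses the fact that the interacting field
\[
R_k(l)=\frac\hbar i\frac d{ds}S(k)^{-1}S(k+sl)\Big|_{s=0}
\]
contains no negative powers of $\hbar$ and reduces to the classical retarded field at $\hbar=0$ \cite[\S5]{DF}. Indeed, $\frac d{ds}\theta_{k+sl}|_{s=0}=\theta_k\circ\frac i\hbar[R_k(l),\,\cdot\,]$, and at $\hbar=0$ this is Peierls' formula for the variation of the classical scattering map.

\begin{theo}\label{theo:pert}
Any family of $S$-matrices obeying (S1)--(S3) determines a formal quantization of $\fC$ that contains the interacting fields.
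\end{theo}

\paragraph{Construction.}
Let $K$ be compact and causally convex. We define $\cB_k(K)$ to be the algebra of all $a\in\hW(\bfM)$ such that
\[
\theta_{k+l}\,a=\theta_k\,a
\]
for every background $\bfN$ in which $\bfM$ is embedded, and every $l\in\mathcal D(N)$ supported in the causal complement of $K$ in $N$. It increases with $K$, and by (S2) it contains $R_k(l)$ if $\supp l\subseteq K$. We put $\varrho_k(l)=\theta_k^{-1}\theta_{k+l}$. By (S2),
\begin{equation}\label{eq:ret}
\varrho_{k+l'}(l)=\varrho_k(l)\qquad\text{if }\supp l'\cap J^-(\supp l)=\emptyset~.
\end{equation}

\begin{lem}\label{lem:transport}
a) $\cB_{k+l'}(K)=\cB_k(K)$ if $\supp l'$ is contained in $K$ or disjoint from $J^-(K)$.

b) $\theta_{k+l'}\cB_{k+l'}(K)=\theta_k\cB_k(K)$ if $\supp l'$ is disjoint from $J^+(K)$.

c) Let $k'-k$ vanish near $K$, and write $k'-k=l_++l_-$ with $\supp l_\pm\cap J^\mp(K)=\emptyset$. Then $\beta_{k'k}:=\theta_{k+l_-}^{-1}\theta_k$ is an isomorphism $\cB_k(K)\to\cB_{k'}(K)$. It is independent of the splitting, and $\beta_{k''k'}\beta_{k'k}=\beta_{k''k}$.
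\end{lem}
\begin{proof}
We use the following observation. If $\supp l'$ avoids $J^-(K)$ and $\supp l$ avoids $J^+(K)$, then the compact set $\supp l'\cap J^-(\supp l)$ lies in $K^\perp$. Splitting $l'$ with a cutoff and using \eqref{eq:ret}, we find $l_0$ supported in $K^\perp$ such that
\begin{equation}\label{eq:split}
\varrho_{k+l'}(l)=\varrho_{k+l_0}(l)~.
\end{equation}

a) Let $l$ be supported in $K^\perp$. If $\supp l'\subseteq K$, use \eqref{eq:ret}. In the other case, \eqref{eq:split} gives $\varrho_{k+l'}(l)=\varrho_k(l_0)^{-1}\varrho_k(l_0+l)$, which fixes $\cB_k(K)$ pointwise. The reverse inclusion follows by exchanging $k$ and $k+l'$.

b) This is the same argument with time reversed, applied to $\theta_{k+l}\theta_k^{-1}$.

c) By a) and b), $\beta_{k'k}$ is an isomorphism. Two choices of $l_-$ differ by an element supported in $K^\perp$, so they give the same map by the definition of $\cB_{k+l_-}(K)$. For the composition law, write $k''-k'=l_+'+l_-'$ and $k_1=k+l_-$. We have to show that $\varrho_{k_1+l_+}(l_-')^{-1}$ and $\varrho_{k_1}(l_-')^{-1}$ agree on $\cB_{k_1}(K)$. By \eqref{eq:split} we may replace $l_+$ by some $l_0$ supported in $K^\perp$. On $\cB_{k_1}(K)$ the first map then equals $\theta_{k_1+l_0+l'_-}^{-1}\theta_{k_1}$, and this equals the second by independence of the splitting.
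\end{proof}

Let $\fA(\bfM;K)$ be the algebra of families $(a_k)$, indexed by the $k$ that equal $V_I$ near $K$, with $a_k\in\cB_k(K)$ and $a_{k'}=\beta_{k'k}a_k$. A family is determined by any one of its components, which may be chosen freely in $\cB_k(K)$. The algebras $\fA(\bfM;K)$ increase with $K$, and we let $\fA(\bfM)$ be their union. Pushing forward a component makes $\fA$ a functor with injective morphisms. By (S2), the interacting fields $(R_k(l))_k$ are such families.

\begin{proof}[Proof of Theorem \ref{theo:pert}]
\emph{Completeness.} The maps $\beta$ are linear over $\bbC[[\lambda,\hbar]]$. So $\hbar$ is not a zero divisor, $\bigcap_N\fm^N\fA(\bfM)=0$, and $\hbar a\in\fA(\bfM;K)$ implies $a\in\fA(\bfM;K)$.

Let $O'\Subset O$, let $K$ be the causal hull of $\overline{O'}$, and fix $k\in\mathcal D(O)$ equal to $V_I$ near $K$. By (S1) and the formula for $\beta$, the $k$-components of all elements of $\fA^\kin(O')$ are supported in the fixed compact set $K\cup\supp k\subset O$. Hence, for $\varepsilon=\lambda$ or $\varepsilon=\hbar$, any series $\sum_i\varepsilon^ia_i$ with $a_i\in\fA^\kin(O')$ converges to an element of $\fA^\kin(O)$.
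\sk

\emph{The classical limit.} For $a\in\fA(\bfM;K)$ define a microcausal functional on $k$-solutions by
\[
a_k^{\rm cl}(\phi)=a_k(\phi_{\rm in})|_{\hbar=0}=(\theta_ka_k)(\phi_{\rm out})|_{\hbar=0}~.
\]
Differentiate the relation $\theta_{k+sl}a_k=\theta_ka_k$ at $s=0$, for $l=\ip{f(x)}{z}$ with $f\in C_0^\infty(K^\perp,\bbR^p)$. By (S3), the derivative of $a^{\rm cl}_k$ along $E_\phi f$ vanishes. So its Hamiltonian vector field vanishes on $K^\perp$. By Proposition \ref{propo:loc}, $a_k^{\rm cl}$ comes from a unique element of $\fC(\bfM|_{K_r})$, for any $r$ so small that $k=V_I$ on $K_r$. We define $\sigma(a)$ to be the image of this element in $\fC(\bfM)$.

Adding $l_+$ to $k$ changes neither $a_k$ nor, near $K$, the solution with given $\phi_{\rm in}$. Adding $l_-$ changes neither $\theta_ka_k$ nor, near $K$, the solution with given $\phi_{\rm out}$. Hence $\sigma(a)$ is independent of $k$, and $\sigma$ is a natural homomorphism with
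\begin{equation}\label{eq:symb}
\sigma(\fA(\bfM;K))\subseteq\fC^\kin(O)\qquad\text{for }K\subset O~.
\end{equation}
By injectivity of the classical morphisms, $\sigma(a)=0$ holds if and only if $a_k$ vanishes at $\hbar=0$. This completes the proof of (Q1).
\sk

\emph{Surjectivity.} Let $F\in\fC_0(\bfM)$ be supported in a causally convex compact set $L$. Choosing $H$, we regard $F$ as an element of $\hW(\bfM)$. It lies in $\cB_0(L)$ by causality of the free theory. Choose a causally convex compact $K$ containing $L$ in its interior, and choose $k$ equal to $V_I$ near $K$. Let $k_0$ vanish near $L$, with $k-k_0$ supported in $K$. By Lemma \ref{lem:transport},
\[
\beta_{k_0,0}F\in\cB_{k_0}(L)\subseteq\cB_{k_0}(K)=\cB_k(K)~,
\]
and this element equals $F$ modulo $\lambda$. So $\sigma_0\sigma$ is onto, on every background.

Now apply Lemma \ref{lem:approx} to $\cM=\fC(\bfM)$, with $\varepsilon=\lambda$, $\cN(K)=\{F:X_F|_{K^\perp}=0\}$ and $\cL(O)=\sigma(\fA^\kin(O))$. Condition (i) follows from Proposition \ref{propo:loc} and the surjectivity of $\sigma_0\sigma$ on $\bfM|_O$. Condition (ii) is clear, and (iii) was shown above. Taking $O=M$, we see that $\sigma$ is onto.
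\sk

\emph{Localization and time-slice axiom.} Apply Lemma \ref{lem:approx} to $\cM=\fA(\bfM)$, with $\varepsilon=\hbar$, $\cN(K)=\fA(\bfM;\widehat K)$ and $\cL=\fA^\kin$. Condition (i) follows from \eqref{eq:symb}, surjectivity and (Q1), and the other conditions have been checked. We obtain $\fA(\bfM;K)\subseteq\fA^\kin(O)$ for $K\subset O$, which completes (Q2).

Finally, let $O$ contain a Cauchy surface $\Sigma$ of $M$. Given a causally convex compact $K'$, let $K\subset O$ be the causal hull of $J(K')\cap\Sigma$. In every larger background we have $J(K')\subseteq J(K)$, so $\cB_k(K')\subseteq\cB_k(K)$ for all $k$. Hence $\fA(\bfM;K')\subseteq\fA(\bfM;K)\subseteq\fA^\kin(O)$, which is the time-slice axiom.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:converse} c)]
Let $\bfM$ have compact Cauchy surfaces, and let $Q\in\hW(\bfM)$ be the free charge of $Y=Az+\mu$. As in part b), it is independent of $H$. In a commutator with $Q$, the term of order $\hbar^2$ is proportional to $[A,H]=0$. So $[Q,\,\cdot\,]$ is $\pm i\hbar$ times the derivative along $Y$. By hypothesis it annihilates $S(\kappa V_I)$, and therefore $\theta_{\kappa V_I}Q=Q$.

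Let $K$ be a causally convex compact set containing a Cauchy surface. Choose such a set $K'\supseteq K$ that also contains the supports of $Q$ and of $k$. Then $K$ and $K'$ have the same causal complement in every larger background, so
\[
Q\in\cB_0(K')=\cB_k(K')=\cB_k(K)~.
\]
The maps $\beta$ between potentials $\kappa V_I$ fix $Q$. Hence there is an element of $\fA(\bfM)$ whose components at all these potentials equal $Q$. It is preserved by Cauchy morphisms, so it lies in $\fA^\dyn(O)$ for every $O$. Its image under $\sigma_0\sigma$ is the free classical charge, which does not lie in $\fC_0^\kin(O)$ for a small diamond $O$ in $\bbR\times\mathbb T^{n-1}$.
\end{proof}

\end{document}
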